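\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{hone}{(H1)}
\newtheorem*{htwo}{(H2)}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand\Ee{\mathbb{E}}
\newcommand\real{\mathbb{R}}
\newcommand\rd{{\mathbb{R}^d}}
\newcommand\dup{\mathrm{d}}
\newcommand\eup{\mathrm{e}}
\newcommand\law{\mathrm{law}}
\newcommand\op{\mathrm{op}}
\newcommand\AP{\mathscr{A}^P}
\newcommand\AQ{\mathscr{A}^Q}

\begin{document}
\title[Wasserstein-$1$ distance between stable and Brownian SDEs]
{A short proof of the optimal Wasserstein-$1$ bound between stable and
Brownian SDEs}
\author{Claude}
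\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X^x$ and $Y^y$ be the solutions in $\rd$, started at $x$ and $y$, of
\begin{gather*}
    \dup X_t=b(X_t)\,\dup t+\sigma\,\dup L_t,\qquad
    \dup Y_t=b(Y_t)\,\dup t+\sigma\,\dup B_t,
\end{gather*}
with rotationally symmetric $\alpha$-stable noise $L$ and Brownian noise $B$.
For a drift which is dissipative at large distances and has three bounded
derivatives, Deng, Schilling and Xu used Malliavin calculus to bound the
Wasserstein-$1$ distance of the two laws by a term of order
$(2-\alpha)d\log(1+d)$, plus a term which decays exponentially in time.
We give a short proof based on It\^o's formula and Bochner's subordination.
It needs only a Lipschitz drift, and it gives the stronger estimate
\begin{gather*}
    W_1\left(\law(X_t^x),\law(Y_t^y)\right)
    \leq C_1\eup^{-C_2t}|x-y|
    +C(2-\alpha)\sqrt d\left(\frac1{\alpha-1}+\log d\right)
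\end{gather*}
for all $\alpha\in(1,2)$. The Ornstein--Uhlenbeck process shows that the order
$\sqrt d\log d$ cannot be lowered.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note compares the laws of the solutions to the stochastic differential
equations (SDEs)
\begin{gather}
    \dup X_t=b(X_t)\,\dup t+\sigma\,\dup L_t,\quad X_0=x,\label{sdeX}\\
    \dup Y_t=b(Y_t)\,\dup t+\sigma\,\dup B_t,\quad Y_0=y,\label{sdeY}
\end{gather}
in $\rd$. The matrix $\sigma\in\real^{d\times d}$ is invertible, $B$ is a
standard Brownian motion, and $L$ is the L\'evy process with
$\Ee\,\eup^{\mathrm{i}\langle\xi,L_t\rangle}=\eup^{-t|\xi|^\alpha/2}$, where
$1<\alpha<2$.

As $\alpha\uparrow2$, the first equation turns into the second. Deng, Schilling
and Xu \cite{DSX} proved that in Wasserstein-$1$ distance this happens at the
rate $2-\alpha$, uniformly in time, with a constant of order $d\log(1+d)$.
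The total variation distance is treated in \cite{DLSX}. Jin and Zhang \cite{JZ}
allow multiplicative noise and state a bound of order $(2-\alpha)d$. These three
papers use Malliavin calculus and need three derivatives of the drift.
Liu, Ren and Wu \cite{LRW} use a parametrix expansion of the heat kernel instead.
They obtain the rate $2-\alpha$ for the invariant measures in weighted total
variation, for locally H\"older drifts and $\alpha>12/7$, without tracking the
dimension; their introduction also surveys the earlier literature.
Our purpose is to give a short and elementary proof of the main theorem
of \cite{DSX}.

We impose two conditions on the drift.

\begin{hone}
For some $\theta_0>0$, $K\geq0$ and all $x,y\in\rd$,
\begin{gather*}
    \langle x-y,b(x)-b(y)\rangle\leq-\theta_0|x-y|^2+K.
\end{gather*}
\end{hone}
\begin{htwo}
For some $\theta_1\geq0$ and all $x,y\in\rd$,
\begin{gather*}
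    |b(x)-b(y)|\leq\theta_1|x-y|.
\end{gather*}
\end{htwo}

These are the hypotheses of \cite{DSX} without the bounds on the second and third
derivatives of $b$. By \textbf{(H2)}, each equation has a unique global strong
solution; we call these solutions $X_t^x$ and $Y_t^y$.

\begin{notation}
For vectors, matrices and higher arrays alike, $\langle\cdot,\cdot\rangle$ and
$|\cdot|$ are the Euclidean inner product and norm of the entries. Thus $|A|$ is
the Hilbert--Schmidt norm of a matrix $A$, and $|AM|\leq|A|\,\|M\|_\op$, where
$\|\cdot\|_\op$ is the operator norm. The space $C_b^\infty$ consists of the
smooth functions which are bounded together with each of their derivatives.
For $F:\rd\to\real^m$ we write $\nabla F$ for the $m\times d$ Jacobian matrix,
which we also regard as an $\real^{md}$-valued function, and we put
$\nabla^2F=\nabla(\nabla F)$ and
\begin{gather*}
    \|F\|_\infty=\sup_x|F(x)|,\qquad
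    [F]_{1/2}=\sup_{x\neq y}\frac{|F(x)-F(y)|}{|x-y|^{1/2}}.
\end{gather*}
The distance $W_1(\mu,\nu)$ is the infimum of $\Ee|U-V|$ over all couplings
$(U,V)$ of $\mu$ and $\nu$. By Kantorovich--Rubinstein duality
\cite[Theorem 1.14]{Vil} and mollification,
\begin{gather*}
    W_1(\mu,\nu)=\sup_{h\in\mathscr H}|\mu(h)-\nu(h)|,\qquad
    \mathscr H:=\left\{h\in C_b^\infty(\rd,\real)\,;\,
    \|\nabla h\|_\infty\leq1\right\}.
\end{gather*}
The positive constants $C,C_1,C_2$ depend only on $\theta_0$, $\theta_1$, $K$,
$\|\sigma\|_\op$ and $\|\sigma^{-1}\|_\op$, and in particular not on $d$, $m$ or
$\alpha$. Different occurrences of $C$ may stand for different values.
\end{notation}

\subsection{Main result}

Under \textbf{(H1)} and \textbf{(H2)} both SDEs are ergodic, see e.g.\ \cite{XZ}.
Let $\mu_\alpha$ and $\mu_2$ be the invariant probability measures of
\eqref{sdeX} and \eqref{sdeY}, and put
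\begin{gather*}
    \Lambda(\alpha,d):=(2-\alpha)\sqrt d\left(\frac1{\alpha-1}+\log d\right).
\end{gather*}

\begin{theorem}\label{main}
Under \textup{\textbf{(H1)}} and \textup{\textbf{(H2)}}, for all
$\alpha\in(1,2)$, $x,y\in\rd$ and $t>0$,
\begin{gather}
    W_1\left(\law(X_t^x),\law(Y_t^y)\right)
    \leq C_1\eup^{-C_2t}|x-y|+C\Lambda(\alpha,d),\label{finite}\\
    W_1(\mu_\alpha,\mu_2)\leq C\Lambda(\alpha,d).\label{ergodic}
\end{gather}
\end{theorem}

If $1<\alpha_0\leq\alpha<2$, then
\begin{gather*}
    \Lambda(\alpha,d)\leq\frac{3}{\alpha_0-1}\,(2-\alpha)\sqrt d\,\log(1+d).
\end{gather*}
So Theorem \ref{main} contains \cite[Theorem 1.1]{DSX}, with $\sqrt d$ in place
of $d$. It was suggested in \cite{DSX} that $d\log(1+d)$ might be the best
possible factor. Section \ref{s:OU}, which is not needed for the proof, shows
that the best factor is $\sqrt d\log(1+d)$.

From \cite{DSX} we keep the frame of the argument: Duhamel's formula, combined
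with Eberle's contraction estimate for \eqref{sdeY}. The two parts which carry
the work are replaced.

The first part is the regularity of the semigroup of \eqref{sdeY}. In \cite{DSX}
this takes three variations of the flow, their Malliavin derivatives, and
repeated integration by parts on Wiener space. But a H\"older bound on the
Hessian is enough, and it follows from a single first-order estimate, provided
that this estimate is stated for vector-valued functions, so that it can be
applied to the gradient itself. Only the first variation of the flow occurs.
The estimate in question is the reverse Poincar\'e inequality, and our proof of
it is the usual one, cf.\ \cite[Section 4.7]{BGL}. Obtaining H\"older bounds by
interpolation under a time integral is a familiar device of Schauder theory
\cite{Lun}, and the advantage of measuring Hessians in Hilbert--Schmidt norm is
known from Stein's method \cite{CM}.

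The second part is the comparison of the generators. In \cite{DSX} and \cite{JZ}
the jumps are split by size, the small ones are Taylor expanded, and the
normalizing constant of the $d$-dimensional L\'evy measure is analysed with the
digamma function. We use Bochner's classical formula for the fractional
Laplacian, see \cite{Sti}, to write both generators as integrals against the same
weight on $(0,\infty)$. Their difference is then the single integral
\eqref{identity}, and the rate $2-\alpha$ is simply the size of its prefactor.

\begin{remark}
The norm $\|\sigma^{-1}\|_\op$ is not listed in \cite{DSX} among the parameters
of the constants, but it enters the proof there as well, and it has to.
Take $d=2$, $b(x)=(\frac\pi2\sin x_1-x_1,-x_2)$, $\sigma=\mathrm{diag}(\eta,1)$
and $x=-y=(\frac\pi2,0)$. As $\eta\downarrow0$ we have $\|\sigma\|_\op=1$, and
the first coordinates of $X_t^x$ and $Y_t^y$ tend to $\frac\pi2$ and $-\frac\pi2$
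in $L^1$. Hence the lower limit of the left side of \eqref{finite} is at least
$\pi$, however large $t$ is and however close $\alpha$ is to $2$.
\end{remark}

\subsection{Preliminaries}

Let $P_tF(x)=\Ee F(X_t^x)$ and $Q_tF(x)=\Ee F(Y_t^x)$. On $C_b^\infty(\rd,\real)$
the generators of these semigroups are
\begin{align*}
    \AP f(x)&=\langle b(x),\nabla f(x)\rangle
    +\frac12\int\left[f(x+\sigma z)+f(x-\sigma z)-2f(x)\right]\nu_\alpha(\dup z),\\
    \AQ f(x)&=\langle b(x),\nabla f(x)\rangle
    +\frac12\langle\nabla^2f(x),\sigma\sigma^\top\rangle,
\end{align*}
where $\nu_\alpha$ is the L\'evy measure of $L$. On vector-valued functions they
act componentwise.

In proving \eqref{finite} we may assume that $\nabla b\in C_b^\infty$. Indeed,
convolving $b$ with a smooth probability density supported in
$\{|z|\leq\delta\}$ preserves \textbf{(H1)} and \textbf{(H2)} with the same
constants, and by Gronwall's inequality it moves $X_t^x$ and $Y_t^y$ by at most
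$\delta\eup^{\theta_1t}$. For such $b$ and $F\in C_b^\infty$ it is classical that
$Q_tF(x)$ and all its $x$-derivatives are bounded and continuous on every strip
$[0,T]\times\rd$, and that Kolmogorov's equation $\partial_tQ_tF=\AQ Q_tF$ holds.
We use this smoothness only to justify differentiation and It\^o's formula.

The one estimate which we quote concerns the Brownian equation alone. It is
Eberle's contraction theorem \cite[Corollary 2]{Ebe}: under \textbf{(H1)} and
\textbf{(H2)},
\begin{gather}\label{contract}
    W_1\left(\law(Y_t^x),\law(Y_t^y)\right)\leq C_1\eup^{-C_2t}|x-y|,
    \quad x,y\in\rd,\ t\geq0.
\end{gather}
To be precise, the hypotheses and constants of \cite{Ebe} are given in terms of
$\|\sigma^{-1}\|_\op$ and
\begin{gather*}
    \kappa(r)=\inf_{x\in\rd,\,|v|=1}
    \frac2r\,|\sigma^{-1}v|^2\langle v,b(x)-b(x+rv)\rangle,\quad r>0.
\end{gather*}
By \textbf{(H2)}, $\kappa$ is continuous and
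$\kappa\geq-2\theta_1\|\sigma^{-1}\|_\op^2$. By \textbf{(H1)},
$\kappa(r)\geq\theta_0\|\sigma\|_\op^{-2}$ if $r^2\geq2K/\theta_0$. This is all
that is required, and these bounds control $C_1$ and $C_2$ independently of $d$,
see \cite[Section 2]{Ebe}.

\section{Proof of Theorem \ref{main}}

The theorem follows from two lemmas. The first one, proved in Section
\ref{s:grad}, describes the smoothing effect of $Q_t$.

\begin{lemma}\label{grad}
Suppose that \textup{\textbf{(H2)}} holds and $\nabla b\in C_b^\infty$. For
$m\geq1$, $F\in C_b^\infty(\rd,\real^m)$ and $0<t\leq1$,
\begin{align}
    \|\nabla Q_tF\|_\infty&\leq C\|\nabla F\|_\infty,\label{g1}\\
    \|\nabla^2Q_tF\|_\infty&\leq Ct^{-1/2}\|\nabla F\|_\infty,\label{g2}\\
    [\nabla^2Q_tF]_{1/2}&\leq Ct^{-3/4}\|\nabla F\|_\infty.\label{g3}
\end{align}
\end{lemma}

The second one says that these three quantities control the difference of the
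generators. Write
$N(f):=\|\nabla f\|_\infty+\|\nabla^2f\|_\infty+[\nabla^2f]_{1/2}$.

\begin{lemma}\label{gen}
For $f\in C_b^\infty(\rd,\real)$ and $\alpha\in(1,2)$,
\begin{gather*}
    \|(\AP-\AQ)f\|_\infty\leq C\Lambda(\alpha,d)\,N(f).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\beta=\alpha/2$, let $Z$ be a standard normal vector in $\rd$, fix $x$, and
put $\phi(r):=\Ee f(x+\sqrt{2r}\,\sigma Z)$. Direct differentiation and the heat
equation give two expressions for the derivative:
\begin{gather}\label{phi}
\begin{aligned}
    \phi'(r)
    &=(2r)^{-1/2}\,\Ee\big\langle\nabla f(x+\sqrt{2r}\,\sigma Z),\sigma Z\big\rangle\\
    &=\Ee\big\langle\nabla^2f(x+\sqrt{2r}\,\sigma Z),\sigma\sigma^\top\big\rangle.
\end{aligned}
\end{gather}
The elementary identity
\begin{gather*}
    \frac{|\xi|^\alpha}2=\frac{\beta}{2\Gamma(1-\beta)}
    \int_0^\infty\big(1-\eup^{-r|\xi|^2}\big)\frac{\dup r}{r^{1+\beta}}
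\end{gather*}
exhibits $\nu_\alpha$ as a mixture of the laws of $\sqrt{2r}\,Z$. Therefore the
jump part of $\AP f(x)$ is
\begin{gather*}
    \frac{\beta}{2\Gamma(1-\beta)}\int_0^\infty
    \big(\phi(r)-\phi(0)\big)\frac{\dup r}{r^{1+\beta}}
    =\frac1{2\Gamma(1-\beta)}\int_0^\infty\phi'(r)\,\frac{\dup r}{r^{\beta}};
\end{gather*}
there are no boundary terms, as $\phi$ and $\phi'$ are bounded. The second-order
part of $\AQ f(x)$ is $\frac12\phi'(0)$, and
$\Gamma(1-\beta)=\int_0^\infty\eup^{-r}r^{-\beta}\,\dup r$. Hence
\begin{gather}\label{identity}
    (\AP-\AQ)f(x)=\frac1{2\Gamma(1-\beta)}\int_0^\infty
    \big(\phi'(r)-\eup^{-r}\phi'(0)\big)\frac{\dup r}{r^{\beta}}.
\end{gather}
The prefactor is at most $2-\alpha$, because
$\Gamma(1-\beta)\geq\eup^{-1}\int_0^1r^{-\beta}\,\dup r=2\eup^{-1}/(2-\alpha)$.

Since $\Ee|\sigma Z|\leq C\sqrt d$ and $|\sigma\sigma^\top|\leq C\sqrt d$, we read
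off from \eqref{phi} that
\begin{gather*}
    |\phi'(r)|\leq C\sqrt d\,N(f)\min\{1,r^{-1/2}\},\qquad
    |\phi'(r)-\phi'(0)|\leq C\sqrt d\,N(f)\,(rd)^{1/4}.
\end{gather*}
As $\eup^{-r}\leq\min\{1,r^{-1/2}\}$ and $1-\eup^{-r}\leq r^{1/4}$, it follows that
\begin{gather*}
    |\phi'(r)-\eup^{-r}\phi'(0)|
    \leq C\sqrt d\,N(f)\min\big\{(rd)^{1/4},\,1,\,r^{-1/2}\big\}.
\end{gather*}
The integral of this minimum against $r^{-\beta}\,\dup r$ is at most
\begin{gather*}
    \int_0^{1/d}(rd)^{1/4}\,\frac{\dup r}r+\int_{1/d}^1\frac{\dup r}r
    +\int_1^\infty\frac{\dup r}{r^{(1+\alpha)/2}}
    =4+\log d+\frac2{\alpha-1}.
\end{gather*}
Inserting these bounds into \eqref{identity} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Assume, as we may, that $\nabla b\in C_b^\infty$, and let $h\in\mathscr H$.
For $s\leq1$, Lemma \ref{grad} gives $N(Q_sh)\leq Cs^{-3/4}$. For $s>1$ we write
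$Q_sh=Q_1(Q_{s-1}h)$ and obtain from Lemma \ref{grad} and \eqref{contract}
\begin{gather*}
    N(Q_sh)\leq C\|\nabla Q_{s-1}h\|_\infty\leq C\eup^{-C_2(s-1)}.
\end{gather*}
Thus $\int_0^\infty N(Q_sh)\,\dup s\leq C$. Apply It\^o's formula to
$s\mapsto(Q_{t-s}h)(X_s^x)$. This process and its drift
$((\AP-\AQ)Q_{t-s}h)(X_s^x)$ are bounded, so we may take expectations.
By Lemma \ref{gen},
\begin{gather*}
    |P_th(x)-Q_th(x)|
    =\left|\int_0^tP_s(\AP-\AQ)Q_{t-s}h(x)\,\dup s\right|
    \leq C\Lambda(\alpha,d).
\end{gather*}
Taking the supremum over $h$ gives \eqref{finite} for $y=x$. The general case
follows from \eqref{contract} and the triangle inequality.

\medskip\noindent
(2) We return to the original drift. For $h\in\mathscr H$, invariance and
\eqref{finite} give
\begin{align*}
    |\mu_\alpha(h)-\mu_2(h)|
    &\leq\iint|P_th(x)-Q_th(y)|\,\mu_\alpha(\dup x)\,\mu_2(\dup y)\\
    &\leq C\Lambda(\alpha,d)
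    +\iint\min\big\{2\|h\|_\infty,C_1\eup^{-C_2t}|x-y|\big\}\,
    \mu_\alpha(\dup x)\,\mu_2(\dup y).
\end{align*}
By dominated convergence the last integral vanishes as $t\to\infty$, and
\eqref{ergodic} follows.
\end{proof}

\section{Proof of Lemma \ref{grad}}\label{s:grad}

Let $0<t\leq1$. Each estimate below is proved for all $m$ and all
$F\in C_b^\infty(\rd,\real^m)$ with the same constant, so it may afterwards be
applied to matrix-valued functions.

\subsection{First derivatives}

The Jacobian $J_t$ of $x\mapsto Y_t^x$ solves $\dot J_t=\nabla b(Y_t^x)J_t$ with
$J_0=I$, so $\|J_t\|_\op\leq\eup^{\theta_1}$. From
$\nabla Q_tF(x)=\Ee[\nabla F(Y_t^x)J_t]$ we get
\begin{gather}\label{pointwise}
    |\nabla Q_tF|\leq\eup^{\theta_1}Q_t|\nabla F|,
\end{gather}
and this proves \eqref{g1}. Next, It\^o's formula gives
\begin{gather*}
    F(Y_t^x)=Q_tF(x)+\int_0^t(\nabla Q_{t-s}F)(Y_s^x)\,\sigma\,\dup B_s.
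\end{gather*}
We use in turn It\^o's isometry, Jensen's inequality, and \eqref{pointwise} at
time $s$ for the function $Q_{t-s}F$:
\begin{align*}
    \|\sigma^{-1}\|_\op^2\|F\|_\infty^2
    &\geq\int_0^t\Ee|(\nabla Q_{t-s}F)(Y_s^x)|^2\,\dup s\\
    &\geq\int_0^t\big(Q_s|\nabla Q_{t-s}F|(x)\big)^2\,\dup s
    \geq t\,\eup^{-2\theta_1}|\nabla Q_tF(x)|^2.
\end{align*}
In other words,
\begin{gather}\label{smooth}
    \|\nabla Q_tF\|_\infty\leq Ct^{-1/2}\|F\|_\infty.
\end{gather}

\subsection{Second derivatives}

Differentiating Kolmogorov's equation in $x$, we find that $w_t:=\nabla Q_tF$
solves
\begin{gather*}
    \partial_tw_t=\AQ w_t+G_t,\qquad G_t:=w_t\,\nabla b\in C_b^\infty,
\end{gather*}
and $\|G_t\|_\infty\leq C\|\nabla F\|_\infty$ by \eqref{g1} and \textbf{(H2)}.
It\^o's formula for $s\mapsto w_{t-s}(Y_s^x)$ yields
$w_t=Q_t(\nabla F)+\int_0^tQ_sG_{t-s}\,\dup s$, and so
\begin{gather}\label{commute}
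    \nabla^2Q_tF=\nabla Q_t(\nabla F)+\int_0^t\nabla Q_sG_{t-s}\,\dup s.
\end{gather}
Applying \eqref{smooth} to $\nabla F$ and to $G_{t-s}$, we obtain
\begin{gather*}
    \|\nabla^2Q_tF\|_\infty
    \leq C\Big(t^{-1/2}+\int_0^ts^{-1/2}\,\dup s\Big)\|\nabla F\|_\infty,
\end{gather*}
which proves \eqref{g2}.

Since $Q_t=Q_{t/2}Q_{t/2}$, the bounds \eqref{g2} and \eqref{smooth} combine to
$\|\nabla^2Q_tF\|_\infty\leq Ct^{-1}\|F\|_\infty$. Every $H\in C_b^\infty$
satisfies $[H]_{1/2}^2\leq2\|H\|_\infty\|\nabla H\|_\infty$, and for
$H=\nabla Q_tF$ this gives
\begin{gather}\label{holder}
    [\nabla Q_tF]_{1/2}\leq Ct^{-3/4}\|F\|_\infty.
\end{gather}
Now we estimate \eqref{commute} once more, with \eqref{holder} in place of
\eqref{smooth}:
\begin{gather*}
    [\nabla^2Q_tF]_{1/2}
    \leq C\Big(t^{-3/4}+\int_0^ts^{-3/4}\,\dup s\Big)\|\nabla F\|_\infty.
\end{gather*}
This proves \eqref{g3}. The proofs of Lemma \ref{grad} and Theorem \ref{main} are
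complete. \qed

\section{A lower bound in high dimensions}\label{s:OU}

Let $b(x)=-x$ and $\sigma=I$. For fixed $d$, this example shows that the rate
$2-\alpha$ is optimal \cite[Section 4]{DSX}. By letting $\alpha$ vary with $d$, we
show that the factor $\sqrt d\log(1+d)$ in front of this rate cannot be replaced
by one of smaller order.

\begin{proposition}
Let $b(x)=-x$ and $\sigma=I$. There is an absolute constant $c>0$ such that, for
all sufficiently large $d$ and $\alpha=2-2/\sqrt d$,
\begin{gather*}
    W_1(\mu_\alpha,\mu_2)\geq c\,(2-\alpha)\sqrt d\,\log(1+d).
\end{gather*}
\end{proposition}

\begin{proof}
Put $\epsilon=1-\alpha/2=d^{-1/2}$. The measure $\mu_\alpha$ is the law of
$\int_0^\infty\eup^{-s}\,\dup L_s$, so its characteristic function is
$\exp(-|\xi|^\alpha/(2\alpha))$; likewise $\mu_2$ is centred normal with
covariance $\frac12I$. Let $U$ have law $\mu_2$, and let $S$ be an independent
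positive stable random variable with
\begin{gather*}
    \Ee\,\eup^{-\lambda S}=\exp(-a\lambda^{1-\epsilon}),\qquad
    a:=2^{\alpha-1}/\alpha\leq1.
\end{gather*}
Then $\sqrt S\,U$ has law $\mu_\alpha$. We test with the $1$-Lipschitz function
$h(x)=\big||x|-\rho\big|$, where $\rho=\Ee|U|$. The Gaussian Poincar\'e inequality
gives $\operatorname{Var}|U|\leq\frac12$, hence $\mu_2(h)\leq1$ and
$\rho^2\geq(d-1)/2\geq d/4$. By Jensen's inequality conditionally on $S$, we have
$\mu_\alpha(h)\geq\rho\,\Ee|1-\sqrt S|$. Thus
\begin{gather*}
    W_1(\mu_\alpha,\mu_2)\geq\tfrac12\sqrt d\;\Ee|1-\sqrt S|-1.
\end{gather*}
The variable $V=\eup^{-S/\epsilon}$ satisfies
\begin{gather*}
    \Ee V=\exp(-a\epsilon^{\epsilon-1}),\qquad
    \frac{\Ee V^2}{(\Ee V)^2}
    =\exp\Big(2a\epsilon^{\epsilon}\,\frac{1-2^{-\epsilon}}\epsilon\Big)\leq4.
\end{gather*}
By the Paley--Zygmund inequality, the event $\{V\geq\frac12\Ee V\}$ has
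probability at least $\frac1{16}$. On this event $S\leq\epsilon^\epsilon+\epsilon$,
and so $1-\sqrt S\geq\frac12(1-S)\geq\frac12(1-\epsilon^\epsilon-\epsilon)$.
Since $1-\epsilon^\epsilon-\epsilon\sim\epsilon\log(1/\epsilon)$ as
$\epsilon\downarrow0$, we arrive at
\begin{gather*}
    W_1(\mu_\alpha,\mu_2)
    \geq\frac{\sqrt d}{64}\,(1-\epsilon^\epsilon-\epsilon)-1
    =\Big(\frac1{128}+o(1)\Big)\log d,\quad d\to\infty.
\end{gather*}
This is the assertion, because $(2-\alpha)\sqrt d=2$.
\end{proof}

\end{document}
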